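\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\va}{\mathbf a}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Vertex rounding and edge rounding of an adsorbate-covered bcc crystal:
a rigorous treatment}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short-range model of a bcc crystal carrying an adsorbed lattice gas is proved
to pass through three equilibrium shapes near the (111) pole: a sharp \{211\}
pyramid, a rounded vertex with sharp edges, and a shape in which these edges are
gone. Both transition temperatures are obtained in closed form, with explicit,
exponentially small error bounds. The vertex is present exactly when a flat
(111) sample of equal coverage is completely faceted. Partial faceting of the
flat sample does not imply a sharp vertex.
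\end{abstract}

\maketitle

\section{Introduction}

A crystal warmed in equilibrium loses its sharp features. Rottman and Wortis
\cite{RW,Wortis} distinguished two ways in which this happens. In type~A, edges
and vertices are round at every $T>0$. In type~B, a vertex survives up to a
temperature $T_0$, and the edges leading to it survive up to a higher
temperature $T_1$.

Szczepkowicz and Bryl \cite{SB} found type-B behavior on oxygen-covered tungsten
(O/W), at the [111] vertex formed by three \{211\} facets. Extrapolating the
distance $d$ between the ends of the edges, they obtained $T_0=970\pm70$~K.
A later experiment placed $T_1$ between 1300 and 1430~K \cite{S11}.
Reference~\cite{SB} also raised two questions. Is the vertex above $T_0$
rounded, or is it cut off by a (111) facet? Does $T_0$ equal the planar/faceted
transition temperature of a flat (111) sample with the same coverage?

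The theory of type-B evolution rests on mean-field approximations
\cite{RW,CvB}, calculations of step free energies \cite{SW}, and simulations
\cite{Oleksy,NO}. We know of no short-range model for which the whole sequence
has been proved. Here we prove it for an adsorbate-covered crystal with the
geometry of the experiment. We determine $T_0$, $T_1$ and $d(T)$ with error
bounds, and we answer both questions within the model, the first one down to an
exponentially small scale.

\section{Model}

The substrate is a bcc lattice with primitive vectors
$\va_1=\frac a2(-1,1,1)$, $\va_2=\frac a2(1,-1,1)$, $\va_3=\frac a2(1,1,-1)$.
Throughout, $\{i,j,k\}=\{1,2,3\}$ and $\beta=1/k_BT$. The model has four
ingredients.

(1) The surface is built from faces of primitive cells and has no overhangs along
any $\va_i$. Seen along [111], it is a lozenge tiling of the triangular lattice.
A tile of type $k$ is spanned by $\va_i$ and $\va_j$, so the three types have
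orientations (011), (101) and (110). These are the surfaces used in
Ref.~\cite{Oleksy}. With first- and second-neighbor bonds, all of them have the
same energy $\gamma_0$ per tile.

(2) A \emph{cell} of type $k$ consists of two tiles, of types $i$ and $j$, that
share a concave edge parallel to $\va_k$. Its translates by multiples of $\va_k$
and $\va_i-\va_j$ form a ridge-and-trough plane: (211), (121) or (112). Within
this plane the cells are arranged like the squares of a square lattice.

(3) An adatom may occupy any cell of the surface. No tile may be used by two
adatoms.

(4) Two adatoms form a bond of energy $-J<0$ if their cells differ by a
translation $\pm\va_k$ or $\pm(\va_i-\va_j)$, where $k$ is their common type.

Let $\mu$ be the chemical potential of the adatoms, with the binding energy
included. If there are $N$ adatoms and $N_b$ bonds, then $M=4N-2N_b$ counts the
missing bonds, and the adsorbate has the Boltzmann weight
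\begin{equation}
 e^{2\beta\Delta N-\tau M},\qquad \Delta=J+\mu/2,\qquad \tau=\beta J/2 .
\end{equation}
Thus $\Delta$ is the energy gained per tile on a fully covered \{211\} plane.
The coverage $\theta\in[0,1]$ is twice the number of adatoms per tile.

Give each tile of type $i$ the additional weight $w_i=e^{h_i}$. In a lattice
rhombus of side $L$, sum over all configurations in which only triangles with a
side on the boundary may be left untiled. Call the sum $Z_L$, and put
$F(h)=\lim L^{-2}\ln Z_L$. This limit exists and obeys the Gibbs variational
principle \cite{Ruelle}. It is convex, and $F(h+t\mathbf 1)=F(h)+t$, where
$\mathbf 1=(1,1,1)$.

As usual, we define the equilibrium crystal by the Wulff construction. A point
$\sum x_i\va_i$ belongs to it if $\lambda\sum\rho_ix_i$ does not exceed the
surface free energy per tile, for all tile fractions $\rho$. The constant
$\lambda$ sets the size. With $h_i=\beta(\lambda x_i-\gamma_0)$, the part of the
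crystal around the (111) pole is therefore the convex set \cite{Andreev}
\begin{equation}
 K=\{h:\ F(h)\le0\}.
\end{equation}

Two simpler systems serve for comparison. For the bare surface, the free energy
per tile of tilings of an $L\times L$ torus converges to \cite{BH,KOS}
\begin{equation}\label{R}
 R(h)=\frac1{2\pi}\int_0^{2\pi}\ln\max\bigl(w_3,|w_1+w_2e^{iq}|\bigr)\,dq ,
\end{equation}
which is symmetric in $h_1,h_2,h_3$. A perfect \{211\} plane carries the ordinary
square-lattice gas. Let $2\delta$ be its pressure per cell, in units of $k_BT$.
The three such planes give
\begin{equation}
 P(h)=\max_kP_k(h),\qquad P_k(h)=\delta+\tfrac12(h_i+h_j).
\end{equation}
The set $\{P\le0\}$ is the ideal \{211\} pyramid.

\section{Results}

The thermal evolution follows from one estimate.

\begin{theorem}\label{T1}
Let $\beta J\ge3$ and $\eps=5e^{-2\beta J}$. For all $\Delta$ and $h$,
\begin{gather}
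 \max(P,R)\le F\le\max(P,R+\eps),\label{main}\\
 0\le\delta-\max(\beta\Delta,0)\le\eps/6 .\label{delta}
\end{gather}
\end{theorem}

Wherever $R+\eps\le P$, the two sides of Eq.~(\ref{main}) coincide. There the
crystal is exactly the pyramid, although $T>0$. The proof uses two lemmas, which
bound the bare and the covered parts of the surface without any boundary
correction.

\begin{lemma}\label{L1}
For every finite set $D$ of unit triangles, the total weight of the tilings of
$D$ is at most $e^{R(h)|D|/2}$.
\end{lemma}

\emph{Proof.} Cut the plane into rows along the lattice lines parallel to the
projection of $\va_3$. Tiles of types 1 and 2 lie inside rows, and tiles of
type 3 straddle the lines. Specify the state of a line by the set of its edges
that are straddled, and assign a factor $w_3^{1/2}$ to each half of a straddling
tile. The total weight is then a single matrix element of a product of row
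transfer matrices, so it is at most the product of their operator norms. Each
row matrix is a tensor product over the maximal runs of consecutive triangles of
$D$ in that row. It remains to show that a run of $n$ triangles has a matrix
$\Theta$ with $\|\Theta\|\le e^{nR/2}$.

Let $W$ be the bidiagonal matrix that joins adjacent up and down triangles of the
run, with entries $w_1$ and $w_2$. A choice of $m$ up and $m$ down triangles can
be tiled within the row in at most one way. Such a tiling preserves their order,
so its weight is the corresponding minor of $W$. Hence
$\Theta=\bigoplus_m w_3^{n/2-m}\wedge^mW$, and
\begin{equation}\label{norm}
 \|\Theta\|=w_3^{n/2}\prod_l\max(1,\sigma_l/w_3),
\end{equation}
where $\sigma_l$ are the singular values of $W$.

Now join $p$ copies of the run end to end, turning every second copy by
$180^\circ$. This gives a run of $pn$ triangles, with a matrix $\Theta_p$. A half
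turn preserves the tile types and transposes $\Theta$, up to a reordering of the
states. If we forbid tiles across the joints, we obtain the tensor product of the
$p$ matrices. All entries are nonnegative, so $\|\Theta\|^p\le\|\Theta_p\|$.
The bidiagonal matrix of the long run differs by bounded rank from a circulant,
whose singular values are $|w_1+w_2e^{iq}|$ at equally spaced $q$. By interlacing
and Eqs.~(\ref{R}) and (\ref{norm}), $(pn)^{-1}\ln\|\Theta_p\|\to R/2$ as
$p\to\infty$. \qed

\medskip
For a finite set $A$ of cells of the square lattice, let $|\partial A|$ be its
perimeter. The partition function of vacancies in $A$ is
\[
 Y(A)=\sum_{V\subset A}u(V),\qquad u(V)=e^{-2\beta\Delta|V|-\tau|\partial V|}.
\]
Let $v$ be the limit of $|A|^{-1}\ln Y(A)$ over large squares. Then
$2\delta=2\beta\Delta+v$.

\begin{lemma}\label{L2}
For every finite $A$, $Y(A)\le e^{v|A|}$.
\end{lemma}

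\emph{Proof.} The perimeter is submodular, so
$u(V)u(V')\le u(V\cup V')u(V\cap V')$. The four functions theorem \cite{AD}
gives $Y(A)Y(A')\le Y(A\cup A')Y(A\cap A')$. Hence the increment
$\ln Y(A\cup\{x\})-\ln Y(A)$, which is nonnegative and bounded, increases with
$A\not\ni x$. Let $v^*$ be its supremum over finite sets $A$ that precede $x$
lexicographically. Adding the cells of any $A$ in lexicographic order gives
$\ln Y(A)\le v^*|A|$. In a large square, all but a vanishing fraction of the
increments are arbitrarily close to $v^*$. Thus $v=v^*$. \qed

\medskip
\emph{Proof of Theorem~\ref{T1}.} We proceed in five steps.

(1) \emph{Polygons.} Put $\kappa=3\sum_\Gamma e^{-\tau|\Gamma|}$, where $\Gamma$
runs over the self-avoiding polygons of the square lattice, up to translation.
There are 1, 2 and 7 polygons of lengths 4, 6 and 8. There are at most $3^{n-3}$
of length $n$, because the two edges at the lexicographically first vertex are
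fixed and the last remaining step is forced. With $t=e^{-\beta J}\le e^{-3}$,
\begin{equation}\label{kappa}
 \kappa\le3t^2\Bigl(1+2t+7t^2+\frac{3^7t^3}{1-9t}\Bigr)<4.9\,t^2\le1-e^{-\eps}.
\end{equation}
A finite set $V$ is determined by $\partial V$, which is an edge-disjoint union
of polygons. For $\Delta\ge0$ it follows that
$Y(A)\le\prod(1+e^{-\tau|\Gamma|})$, the product being over all polygons in the
square $A$. Hence $0\le v\le\kappa/3\le\eps/3$, which is Eq.~(\ref{delta}) for
$\Delta\ge0$. The case $\Delta<0$ follows because $\delta$ is nonnegative and
increases with $\Delta$.

(2) \emph{Lower bound.} Keeping a single \{211\} tiling gives $F\ge P$. Keeping
only bare surfaces, obtained by cutting open the tilings of the torus, gives
$F\ge R$. The cut changes weights and multiplicities by a factor $e^{O(L)}$.

(3) \emph{Islands.} We first note that a finite region which has a tiling without
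type-$k$ tiles has no other tiling. Indeed, each of its rows parallel to $\va_k$
contains equally many up and down triangles. In a second tiling, the lowest line
straddled by type-$k$ tiles would destroy this balance in the row below it. So
there are no such tiles, and each row can then be tiled in only one way.

Consider a maximal cluster $S$ of adatoms connected by bonds. It is a connected
set in one square lattice of cells. Add to $S$ its holes, meaning the finite
nearest-neighbor components of its complement in that lattice. The resulting
\emph{island} $B$ is connected and has a connected complement, so its boundary is
a self-avoiding polygon.

Each hole is bordered by cells of $S$, so no tile crosses its boundary. By the
remark above, the tiling of the hole continues the \{211\} plane of $S$. Adatoms
in the hole therefore sit on cells of $B$. Any other cluster lies either in a
hole or outside $B$, so two islands are nested or do not overlap. We keep only
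the outermost islands. They contain all the adatoms.

(4) \emph{Summation at fixed islands.} The cells along the rim of $B$ belong to
$S$ and have no bonds to the outside. If $V\subset B$ is the set of vacant cells,
then $B$ has $|\partial B|+|\partial V|$ missing bonds. By Lemma~\ref{L2}, the
weight of an island of type $k$, summed over $V$, is at most
\[
 e^{(h_i+h_j+2\beta\Delta)|B|-\tau|\partial B|}\,Y(B)
 \le e^{2P_k|B|-\tau|\partial B|}.
\]
Fix the tiled part of the rhombus. There are at most $2^{4L}$ choices, and each
contains $n=L^2+O(L)$ up triangles. Let $n_0$ of them lie outside the islands, so
that $n=n_0+2\sum|B|$. By Lemma~\ref{L1}, the tilings outside the islands have
total weight at most $e^{Rn_0}$. With $\Phi=\max(P,R+\eps)$, the partition
function of the tiled part is thus at most
\begin{equation}\label{Q}
 e^{\Phi n}\sum_{\{B\}}e^{-\eps n_0}\prod_Be^{-\tau|\partial B|}.
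\end{equation}

(5) \emph{Summation over islands.} For a finite set $X$ of up triangles, let
$Q(X)$ be the sum in Eq.~(\ref{Q}), taken over all families of islands whose up
triangles form disjoint subsets of $X$. Here $n_0$ counts the unused elements of
$X$. The lexicographically first element $x$ of $X$ is either unused, or it is
the first up triangle of an island. In the second case the island is determined
by its type and its boundary polygon up to translation. Hence
\[
 Q(X)=e^{-\eps}Q(X\setminus\{x\})+\sum_{B\ni x}e^{-\tau|\partial B|}Q(X\setminus B),
\]
and the coefficients on the right add up to at most $e^{-\eps}+\kappa\le1$, by
Eq.~(\ref{kappa}). Since $Q(\emptyset)=1$, induction gives $Q(X)\le1$. Therefore
$F\le\Phi$. \qed

\medskip
We now read off the shape. One edge of the ideal pyramid, in the direction
$[\bar311]$, consists of the points
\[
 \mathbf e(x)=(x,0,0)-(\delta+x/2)\mathbf 1,\qquad x\ge0 .
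\]
The apex is $\mathbf e(0)$, and the other two edges follow by symmetry. Put
$g(x)=R(x,0,0)-x/2$. Theorem~\ref{T1} gives
\begin{equation}\label{crit}
 g(x)+\eps\le\delta\ \Rightarrow\ \mathbf e(x)\in K,\qquad
 g(x)>\delta\ \Rightarrow\ \mathbf e(x)\notin K .
\end{equation}
By Eq.~(\ref{R}) and the symmetry of $R$,
\begin{equation}\label{g}
 R(x,0,0)=\frac1\pi\int_0^\pi\max\Bigl(x,\ln2\cos\frac q2\Bigr)dq,\qquad
 g'(x)=\frac2\pi\arcsin\frac{e^x}2-\frac12\quad(x\le\ln2),
\end{equation}
and $g'=1/2$ for $x\ge\ln2$. So $g$ is convex. It decreases from $g(0)=s_0$ to its
minimum $g(x_1)=s_1$ at $x_1=\frac12\ln2$, where
\begin{equation}
 s_0=\frac1\pi\int_0^{2\pi/3}\ln2\cos\frac q2\,dq\approx0.32307,\qquad
 s_1=\frac1\pi\int_0^{\pi/2}\ln2\cos\frac q2\,dq=\frac G\pi\approx0.29156,
\end{equation}
and $G$ is Catalan's constant. Let $g^{-1}$ be the inverse of $g$ on $[0,x_1]$.

\begin{theorem}\label{T2}
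Let $\beta J\ge3$.

(a) If $\delta\ge s_0+\eps$, the crystal coincides with the pyramid in a
neighborhood of the apex.

(b) If $s_1+\eps<\delta<s_0$, the apex is missing, but each of the three edges
survives as a sharp straight segment between flat facets. Its end nearest to the
pole is $\mathbf e(x_e)$, with
\begin{equation}\label{xe}
 g^{-1}(\delta)\le x_e\le g^{-1}(\delta-\eps).
\end{equation}

(c) If $\eps<\delta<s_1$, the three \{211\} facets are present, but no two of
them touch.

(d) If $\delta<s_0$, there are a neighborhood of the pole and a constant $C$,
both depending only on $\delta$, with the following property. In this
neighborhood the surface lies within $C\eps$ of the analytic, strictly convex
surface $R=0$. It contains no straight segment longer than $C\sqrt\eps$, and its
normals are within $C\sqrt\eps$ of those of $R=0$.
\end{theorem}

\emph{Proof.} The set $K$ is convex and lies inside the pyramid.

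(a) By Eq.~(\ref{crit}), $K$ contains the apex, $\mathbf e(x_1)$, and the two
images of $\mathbf e(x_1)$ under rotation. Their convex hull is a neighborhood of
the apex in the pyramid.

(b) The set $\{x:\mathbf e(x)\in K\}$ is an interval. By Eq.~(\ref{crit}) it
contains $x_1$ in its interior, it excludes 0, and its lower end obeys
Eq.~(\ref{xe}). Near any point with $g(x)+\eps<\delta$ we have $F=P$, so the
surface there consists of two planes meeting at an angle.

(c) A point common to two facets would lie on an edge of the pyramid, which
Eq.~(\ref{crit}) forbids. On the other hand, $R(0,0,-y)\to0$ as $y\to\infty$,
while $P_3(0,0,-y)=\delta>\eps$. So $F=P_3$ on an open set, and likewise for
$P_1$ and $P_2$.

(d) The surface is the graph of $-F$ over the plane $\sum h_i=0$. Near $h=0$ we
have $R>P$, and hence $R\le F\le R+\eps$. The function $R$ is analytic there,
because the two arguments of the maximum in Eq.~(\ref{R}) cross transversally.
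Symmetry and $g''(0)=2/(\pi\sqrt3)$ give, on this plane,
\[
 R=s_0+\frac1{2\pi\sqrt3}\sum_{i<j}(h_i-h_j)^2+O(|h|^3).
\]
If $F$ is affine between $h-z$ and $h+z$, then
$c|z|^2\le R(h+z)+R(h-z)-2R(h)\le2\eps$ for a constant $c>0$. If $\rho$ is a
subgradient of $F$ at $h$, then for small $z$
\[
 \rho\cdot z\le F(h+z)-F(h)\le\nabla R(h)\cdot z+C'|z|^2+\eps .
\]
Choosing $|z|=\sqrt\eps$ bounds $|\rho-\nabla R(h)|$ as claimed. If $\sqrt\eps$ is
not small compared with the neighborhood, the bound holds after enlarging $C$.
\qed

\medskip
Now heat the crystal at fixed $\mu$, with $0<11\Delta\le J$. Let $T_0$ be the
infimum of the temperatures at which the apex is missing. Let $T_1$ be the
infimum of those at which no two \{211\} facets touch. For $\beta\Delta\ge0.28$
we have $\beta J>3$ and
\[
 \eps\le\eps_0=5e^{-0.56J/\Delta}<0.0106 .
\]
Theorem~\ref{T2} and Eqs.~(\ref{delta}) and (\ref{crit}) then give
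\begin{equation}\label{T01}
 \frac{\Delta}{s_0+\eps_0}\le k_BT_0\le\frac{\Delta}{s_0-\eps_0/6},\qquad
 \frac{\Delta}{s_1+\eps_0}\le k_BT_1\le\frac{\Delta}{s_1-\eps_0/6}.
\end{equation}
Already at $J=11\Delta$ these windows are disjoint:
$2.99<k_BT_0/\Delta<3.12$ and $3.30<k_BT_1/\Delta<3.46$. The crystal has shape
(a) at all temperatures below the first window, shape (b) between the windows,
and shape (c) just above the second. This is type-B evolution. As
$J/\Delta\to\infty$,
\begin{equation}\label{limit}
 k_BT_0\to3.095\,\Delta,\qquad k_BT_1\to3.430\,\Delta,\qquad
 T_1/T_0\to s_0/s_1\approx1.108 .
\end{equation}

To obtain the measured length $d$, let $r=a\gamma_0/(\sqrt2\lambda)$ be the
distance from the center to the bare \{110\} planes. Since
$|\va_1-\va_2|=a\sqrt2$, the edge ends are a distance $d=2x_e\,rk_BT/\gamma_0$
apart. Equation~(\ref{xe}) bounds $d$ from both sides. In the limit
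(\ref{limit}) the bounds merge, and $g'(0)=-1/6$ gives
\begin{equation}\label{d}
 d(T)=\frac{2rk_BT}{\gamma_0}\,g^{-1}\Bigl(\frac{\Delta}{k_BT}\Bigr)
 =\frac{12s_0\,rk_B}{\gamma_0}(T-T_0)+O\bigl((T-T_0)^2\bigr).
\end{equation}

Finally, consider a flat (111) sample with fixed coverage $\theta$. Its
equilibrium states are the translation-invariant states with
$\rho=\mathbf 1/3$ and coverage $\theta$ that maximize $s-\tau m$. Here $s$ is
the entropy per tile and $m$ is the number of missing bonds per tile. We call a
state \emph{completely faceted} if it is a mixture of states on the three perfect
\{211\} planes.

\begin{theorem}\label{T3}
Let $0<\theta<1$.

(a) For all $J$ and $T$, the flat sample has a completely faceted equilibrium
state if and only if there is a $\Delta$ at which the \{211\} facets have
coverage $\theta$ and the apex belongs to $K$.

(b) Let $\beta J\ge4$. Whenever the apex belongs to $K$, the coverage of the
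facets is at least $1-\eps$. Nevertheless, for every $\theta$ and every odd
$\ell$, in any equilibrium state of the flat sample all adatoms except a fraction
at most $150\,\ell^2e^{-2\beta J}/\theta$ lie at the center of a fully occupied
\{211\} patch of $\ell\times\ell$ cells.
\end{theorem}

\emph{Proof.} Let $\varphi(\theta)$ be the maximum of $s-\tau m$, and let
$\varphi_f(\theta)\le\varphi(\theta)$ be the maximum over completely faceted
states. Averaging over the threefold rotation shows that the constraint on $\rho$
does not change these values. Both functions are concave, and the variational
principle gives
\[
 F(0)=\max_\theta[\varphi(\theta)+\beta\Delta\theta],\qquad
 \delta=\max_\theta[\varphi_f(\theta)+\beta\Delta\theta].
\]
The second maximum is attained at the facet coverage. The apex belongs to $K$
exactly when $F(0)=\delta$.

(a) Suppose that $F(0)=\delta$ and that the facets have coverage $\theta$. Then
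$\varphi(\theta)\le\delta-\beta\Delta\theta=\varphi_f(\theta)$, so a completely
faceted state is optimal. Conversely, suppose that
$\varphi(\theta)=\varphi_f(\theta)$. Choose $\Delta$ from a supporting line of
$\varphi$ at $\theta$. Then
$F(0)=\varphi_f(\theta)+\beta\Delta\theta\le\delta\le F(0)$, and equality holds
throughout.

(b) If $F(0)=\delta$, then $\delta\ge s_0$, and Eq.~(\ref{delta}) gives
$\beta\Delta>0.32$. The function $v$ is convex in $\beta\Delta$, with slope
$-2(1-\theta_f)$, where $\theta_f$ is the facet coverage. Hence
$2\beta\Delta(1-\theta_f)\le v|_{\Delta=0}\le\eps/3$, and $1-\theta_f<\eps$.

An equilibrium state of the flat sample attains $F(0)$ for a $\Delta$ given by a
supporting line. Lower $\beta J$ by 1 at fixed $\beta\Delta$, and mark the new
quantities by primes. Using the same state as a trial state gives
$F'(0)\ge F(0)+m/2$. By Theorem~\ref{T1},
\[
 F(0)\ge\max(s_0,\beta\Delta),\qquad F'(0)\le\max(s_0,\beta\Delta)+\eps' .
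\]
Thus $m\le2\eps'<75e^{-2\beta J}$, and at most a fraction $2m/\theta$ of the
adatoms lack a bond. If the patch centered on an adatom is not full, it contains
such an adatom from the same cluster. Each of these lies in at most $\ell^2$
patches of its plane. \qed

\section{Discussion}

The adsorbate is essential in this model. Without it $F=R$, and the crystal has
the smooth corner known from Refs.~\cite{NHB,CK}. A condensed layer gains the
energy $\Delta$ per tile, but it locks the substrate into a \{211\} plane that has
no step entropy. The vertex is lost when this gain no longer pays for the entropy
$s_0$ of the rough (111) surface. The edges compete with orientations of lower
entropy, so they last longer. In the limit (\ref{limit}) they shrink to the point
$x_1$, where the tile fractions are $(\frac12,\frac14,\frac14)$. This is the
\{332\} orientation that Ref.~\cite{S11} associated with $T_1$.

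We held $\mu$ fixed during heating, as if the surface were connected to a
reservoir. An occupied cell can also be read as a locally reconstructed cell of a
saturated film. Then $\Delta$ is a material constant, and Eq.~(\ref{T01})
describes heating at constant coverage.

The closest earlier models are those of Oleksy \cite{Oleksy} and of Niewieczerza{\l}
and Oleksy \cite{NO}. They have the same surface configurations but a different
energy, and their simulations show a single defaceting transition. Rigorous work
on the low-temperature Ising crystal \cite{MS} and on weakly interacting tilings
\cite{GMT,GMRT} concerns smooth facet boundaries and the rough phase. Our proof
draws on classical tools. Transfer matrices for tilings go back to Lieb
\cite{Lieb}, and step (5) is an elementary version of Zahradn\'{\i}k's bound on
unstable phases \cite{Z}. Lemma~\ref{L1} is what allows them to be combined for
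a rough phase with rigid boundary conditions. The lemma holds for arbitrary
regions, and we have not found it stated elsewhere.

The model should not be taken as a quantitative description of O/W. Its ratio
$T_1/T_0\approx1.11$ is below the measured range of 1.35--1.49 \cite{S11}. It also
assumes a condensed overlayer, whereas oxygen on W(211) is disordered near $T_0$
\cite{SB}. The initial slope in Eq.~(\ref{d}) does have the observed magnitude.
For $r=270$~nm and an assumed surface energy of 4~J/m$^2$
($\gamma_0\approx1.8$~eV), it is 0.05~nm/K. The distances reported in
Ref.~\cite{S11} range from 2.8 to 38~nm over 500~K, or about 0.07~nm/K. The linear
onset supports the extrapolation of $d$ to zero. Since $g^{-1}$ is convex,
however, so is the limiting curve $d(T)$. A straight line through two of its
points therefore overestimates $T_0$.

Theorem~\ref{T3} settles the planar/faceted hypothesis of Ref.~\cite{SB} for this
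model. At equal chemical potential, the correspondence is Herring's theorem
\cite{Herring}, as noted in Ref.~\cite{S11}. At equal coverage one must allow
coexisting orientations to carry different amounts of adsorbate \cite{WB}.
Part (a) shows that the hypothesis is true if the transition means the end of
\emph{complete} faceting, and if the coverage is measured on the facets. Its
proof uses only convexity and threefold symmetry. Part (b) shows that the
hypothesis is false if the transition means the disappearance of \{211\} terraces.
For example, a crystal with $\theta=1/2$ near the pole has no \{211\} vertex at
any $k_BT\le J/4$. Yet half of a flat sample with that coverage consists of
\{211\} terraces, whose size diverges as $T\to0$. Partially faceted surfaces have
been observed on Pt/W(111) \cite{Pelhos}.

Theorem~\ref{T2}(d) addresses the choice between rounding and truncation. The
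region that replaces the vertex is curved. Any (111) facet inside it has a
diameter of at most order $e^{-\beta J}\,rk_BT/\gamma_0$, and any residual kink
has an angle of at most order $e^{-\beta J}$. We have not proved that these
remnants vanish. Nor have we resolved the interior of the two windows in
Eq.~(\ref{T01}), so a strictly first-order transition is suggested by
Eq.~(\ref{main}) but not established. The sharpness of the vertex below the first
window, and of the edges below the second, is exact.

\end{document}
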